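\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{Hidden integrals of multi-dimensional dual billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A plane dual billiard with a polynomial integral is an ellipse, so its integrability is due to a symmetry. We show that this rigidity fails in higher dimensions. In $\R^{2m}$, for every $m\geq 4$, we construct real-analytic strictly convex closed hypersurfaces whose dual billiard maps are completely integrable, with integrals of degree at most four, although their symmetries supply only $\lceil m/2\rceil+1$ integrals. We also construct strictly convex quartic tables with no continuous symmetry that have polynomial integrals, both for the dual and for the usual billiard.
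\end{abstract}

\section{Introduction and formulation of results}

A dual, or outer, billiard is played in the exterior of its table. If the table is a plane oval, a point travels along a tangent line and is reflected in the point of tangency. In symplectic space the tangent line is replaced by the characteristic line. Identify $\R^{2m}$ with $\C^m$, let $J$ be multiplication by $i$, and put $\omega(u,v)=Ju\cdot v$. Let $M\subset\R^{2m}$ be a smooth closed strictly convex hypersurface; for us, strict convexity always means positive curvature. Let $\nu(q)$ be an outward normal at $q\in M$. Every exterior point has a unique representation $q-tJ\nu(q)$ with $t>0$, and the dual billiard map
\[
T:\ q-tJ\nu(q)\ \longmapsto\ q+tJ\nu(q)
\]
is a symplectomorphism of the exterior of $M$, see \cite{Ta1}. Tabachnikov's paper \cite{Ta2}, our starting point, compares this map with the usual billiard from the point of view of periodic orbits. We take up another basic question: for which tables is $T$ integrable?

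An \emph{integral} is a $T$-invariant function, and a \emph{symmetry} is an affine symplectic map preserving $M$. If $f$ is a polynomial of degree at most two, then
\[
f(q+tJ\nu)-f(q-tJ\nu)=-2t\,J\nabla f(q)\cdot\nu .
\]
Hence $f$ is an integral if and only if its Hamiltonian flow consists of symmetries. This is Noether's theorem for dual billiards.

\begin{definition}
The polynomial integrals of degree at most two are called \emph{Noether integrals}. An integral that is functionally independent of them is called \emph{hidden}. The map $T$ is \emph{completely integrable} if it has $m$ Poisson commuting integrals that are independent on an open dense set.
\end{definition}

In the plane, the dual version of Birkhoff's conjecture predicts that only ellipses are integrable. Following Tabachnikov's work \cite{Ta3}, Glutsyuk and Shustin \cite{G-S} proved its polynomial form: {\sl a smooth oval whose dual billiard has a non-constant polynomial integral is an ellipse.} Bialy \cite{Bi} obtained the same conclusion when the whole exterior is foliated by invariant curves. An ellipse is an orbit of a circle of symmetries, so there are no hidden polynomial integrals in the plane.

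Much less is known for $m\geq2$. Ellipsoids are completely integrable \cite{A-C-T}, and Berezovik and Bialy \cite{B-B} showed that a symplectically self-polar table has an invariant hypersurface. Noether's theorem gives more examples at once: every table invariant under the standard torus action on $\C^m$ is completely integrable. Thus one cannot hope to characterize ellipsoids, and the natural extension of the plane results would say that integrability always comes from symmetry. To the best of our knowledge, no smooth closed convex table with a hidden polynomial integral has been known.

For the usual billiard, the polynomial Birkhoff conjecture in the plane was settled by the work of Bolotin, Bialy--Mironov and Glutsyuk, see \cite{Gl} and the survey \cite{B-M}. In higher dimensions only ellipsoids have caustics \cite{Be,Gr}. The smooth closed convex tables that we know from the literature to have a polynomial integral are ellipsoids or have a continuous group of isometries. Cones also have an integral \cite{M-Y}, but they are singular and unbounded.

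Our main result shows that integrability of a dual billiard need not come from symmetry.

\begin{theorem}\label{main}
For every $m\geq4$ there exist real-analytic, semialgebraic, strictly convex closed hypersurfaces $M\subset\R^{2m}$, arbitrarily $C^\infty$-close to a sphere, with the following properties.
\begin{enumerate}
\item[(a)] The dual billiard map is completely integrable, with polynomial integrals of degree at most four.
\item[(b)] The symmetry group of $M$ has dimension $\lceil m/2\rceil+1<m$.
\end{enumerate}
\end{theorem}

The tables are explicit envelopes of ellipsoids. In $\R^8=\C^4$, fix $0<\delta_1<\delta_2\le1$ and take the body
\[
\sum_{a=1}^2\Big(\sqrt{1+\delta_a^2|\eps|^2}\,(|x_a|^2+|y_a|^2)+2\delta_a\Re(\bar\eps\bar x_ay_a)\Big)\le1+|\eps|^2\quad\text{for all }\eps\in\C .
\]
Its Noether integrals are spanned by the constants, $|x_1|^2+|y_1|^2$, $|x_2|^2+|y_2|^2$ and $|y_1|^2+|y_2|^2$. The hidden integral is $|\delta_1\bar x_1y_1+\delta_2\bar x_2y_2|^2$.

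In Theorem \ref{main} about half of the integrals are hidden. If the integrals are not required to commute, nearly all of them can be hidden. Following \cite{M-F}, call $T$ \emph{integrable in the non-commutative sense} if, on an open dense set, the common kernel of the differentials of its polynomial integrals is isotropic. This requires at least $m$ independent integrals.

\begin{theorem}\label{few}
Let $m=2^k$, $k\geq7$. There is a strictly convex closed quartic hypersurface in $\R^{2m}$ whose dual billiard map is integrable in the non-commutative sense, and whose symmetry group has dimension $k(2k-1)+1=O(\log^2m)$.
\end{theorem}

Finally, hidden integrals exist in the complete absence of continuous symmetry. This holds for the usual billiard too.

\begin{theorem}\label{none}
Let $n=16^k$, $k\geq1$. There exist strictly convex closed quartic hypersurfaces $M\subset\R^{2n}$ and $M'\subset\R^n$, each preserved by only finitely many affine maps, such that:
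\begin{enumerate}
\item[(a)] the dual billiard about $M$ has a non-zero homogeneous integral of degree four;
\item[(b)] the usual billiard inside $M'$ has an integral that is quadratic in the velocity and non-constant on the unit speed trajectories;
\item[(c)] each of the two billiard maps has at least $2n-\binom{8k+4}{2}$ independent polynomial integrals.
\end{enumerate}
\end{theorem}

For instance, in $\R^{256}$ we obtain a table without continuous symmetries whose usual billiard has at least $322$ independent integrals on its $510$-dimensional phase space. The regular levels of the integral in (b) are invariant hypersurfaces that come neither from caustics nor from symmetries; compare the question raised in \cite{B-B}. We do not claim that these levels avoid the boundary of the phase space.

Several ingredients are borrowed. The integrals in Theorem \ref{main} are those of the classical trigonometric Gaudin magnet \cite{Ga}. The map $T$ turns out to be a B\"acklund transformation of the kind constructed in \cite{H-K-R,R-Z}, and Lax equations for billiards go back to Moser and Veselov \cite{M-V}. The tables in Theorems \ref{few} and \ref{none} are built from the Clifford systems of Ferus, Karcher and M\"unzner \cite{F-K-M}; they are unions of leaves of the foliations studied by Radeschi \cite{Ra}. The first summand of the integral (\ref{cas}) below is the integral for cones from \cite{M-Y}. What is new is that these structures are realized by billiards with smooth closed convex tables.

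Two questions remain open. We do not know whether Theorem \ref{main} holds in $\R^4$ and $\R^6$, nor whether a completely integrable dual billiard can have a finite symmetry group.

\section{Proofs}

All three proofs start from one observation. Suppose that the normal to $M$ at $q$ is $Bq$, where $B$ is a symmetric positive definite matrix that may depend on $q$. The points $z^\pm=(1\pm tJB)q$ satisfy $T(z^-)=z^+$, so that
\begin{equation}\label{cay}
z^+=(1+tJB)(1-tJB)^{-1}z^- .
\end{equation}
We shall arrange that these Cayley transforms have a special form.

We begin with Theorem \ref{main}. Let $N=\lfloor m/2\rfloor$ and write a point of $\C^m$ as $z=(z_1,\dots,z_N,w)$, where $z_a=(x_a,y_a)$ is a column in $\C^2$, and $w\in\C$ is present only if $m$ is odd. Fix $0<\delta_1<\dots<\delta_N\le1$. Set
\[
X_a=2\bar x_ay_a,\qquad Z_a=|x_a|^2-|y_a|^2,\qquad Y=\sum_a\delta_aX_a .
\]
In terms of the Pauli matrices
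\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
the functions $\Re X_a$, $\Im X_a$, $Z_a$ are $z_a^*\sigma_jz_a$, $j=1,2,3$.

For $\eps\in\C$, let $B_\eps$ be the block diagonal Hermitian matrix that acts on $w$ as the identity and on $z_a$ as
\[
B_a=\begin{pmatrix}\rho_a&\delta_a\bar\eps\\ \delta_a\eps&\rho_a\end{pmatrix},\qquad \rho_a=\sqrt{1+\delta_a^2|\eps|^2}.
\]
Each block is positive definite and has determinant 1; the latter property is the key to integrability. The Hermitian form of $B_\eps$ is
\[
Q_\eps(z)=|w|^2+\sum_a\rho_a|z_a|^2+\Re(\bar\eps\,Y(z)).
\]
Define
\[
\Omega=\{z:\ Q_\eps(z)\le1+|\eps|^2\ \text{ for all }\eps\in\C\},\qquad M=\partial\Omega .
\]

\begin{lemma}\label{table}
$M$ is a real-analytic, semialgebraic, strictly convex closed hypersurface, and it tends to the unit sphere in $C^\infty$ as $\delta_N\to0$. The outward normal at $q\in M$ is $B_\eps q$ for some $\eps=\eps(q)$, and $Y(q)$ is a positive multiple of $\eps(q)$. The body $\Omega$ lies in the unit ball and meets the unit sphere exactly at the points where $Y=0$.
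\end{lemma}

\begin{proof}
Taking $\eps=0$ shows that $\Omega$ lies in the unit ball. Let $|z|^2<2$. The Hessian of $\rho_a$ with respect to $\eps\in\R^2$ is at most $\delta_a^2\le1$. Hence the Hessian of $Q_\eps(z)-|\eps|^2$ with respect to $\eps$ is at most $|z|^2-2<0$. This function of $\eps$ therefore has a unique maximum point $\eps(z)$, determined by
\begin{equation}\label{crit}
Y(z)=\Big(2-\sum_a\frac{\delta_a^2|z_a|^2}{\rho_a}\Big)\,\eps .
\end{equation}
The factor on the right is positive. By the implicit function theorem, $\eps(z)$ and the maximum value $\psi(z)$ are analytic in $z$ and in the parameters $\delta_a$. They are clearly semialgebraic.

We have $\Omega=\{\psi\le1\}$, $\psi(0)=0$ and $\nabla\psi(q)=2B_{\eps(q)}q$. Moreover $\psi\geq Q_{\eps(q)}-|\eps(q)|^2$, with equality at $q$, so the Hessian of $\psi$ at $q$ is at least $2B_{\eps(q)}>0$. Thus $M=\{\psi=1\}$ is strictly convex. If all $\delta_a$ vanish then $\psi=|z|^2$, which gives the convergence to the sphere. Finally, $\psi(z)\geq|z|^2$, with equality if and only if $\eps(z)=0$, that is, $Y(z)=0$.
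\end{proof}

To write down the integrals, introduce the rational functions
\[
\alpha(u)=\sum_a\frac{\delta_aX_a}{u-\delta_a^2},\qquad
\bar\alpha(u)=\sum_a\frac{\delta_a\bar X_a}{u-\delta_a^2},\qquad
\beta(u)=\sum_a\frac{\delta_a^2Z_a}{u-\delta_a^2},
\]
and the Lax matrix
\[
L(\lambda)=\begin{pmatrix}\beta(\lambda^2)&\lambda\bar\alpha(\lambda^2)\\ \lambda\alpha(\lambda^2)&-\beta(\lambda^2)\end{pmatrix}.
\]
Then $-\det L(\lambda)=F(\lambda^2)$, where $F(u)=u\,\alpha(u)\bar\alpha(u)+\beta(u)^2$. Put $\Pi(u)=\prod_a(u-\delta_a^2)$. The product $\Pi^2F$ is a polynomial in $u$:
\begin{equation}\label{ints}
\Pi(u)^2F(u)=\sum_{j=0}^{2N-1}f_j(z)\,u^j .
\end{equation}
The $f_j$ are real quartic forms, and $f_{2N-1}=|Y|^2$. We shall prove that they are integrals.

Fix $q\in M$ and $t>0$. Let $\eps=\eps(q)$ and $z^\pm=(1\pm itB_\eps)q$. The rotation $y_a\mapsto e^{i\theta}y_a$, applied for all $a$ simultaneously, multiplies $Y$ by $e^{i\theta}$ and permutes the forms $Q_\eps$ without changing $|\eps|$. It is a symmetry of $M$, and it preserves $F$. By (\ref{crit}) we may therefore assume that
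\begin{equation}\label{real}
\eps\in\R,\qquad \Im Y(q)=0 .
\end{equation}
Then $B_a^{\pm1}=\rho_a\pm\delta_a\eps\sigma_1$, and
\begin{equation}\label{key}
(1\pm itB_a)(1\mp itB_a^{-1})=1+t^2\pm2it\delta_a\eps\sigma_1 .
\end{equation}

\begin{lemma}\label{refl}
Under the normalization (\ref{real}), one has $Y(z^+)=\overline{Y(z^-)}$.
\end{lemma}

\begin{proof}
Since $B_a$ commutes with $\sigma_1$,
\[
(1\mp itB_a)\,\sigma_1\,(1\pm itB_a)=\sigma_1(1+t^2B_a^2).
\]
Hence $\Re Y(z^+)=\Re Y(z^-)$. Next, $B_a\sigma_2=\sigma_2B_a^{-1}$ and $i\sigma_2\sigma_1=\sigma_3$, so (\ref{key}) gives
\[
(1\mp itB_a)\,\sigma_2\,(1\pm itB_a)=(1+t^2)\sigma_2\pm2t\delta_a\eps\sigma_3 .
\]
Evaluate this form on $q_a$, multiply by $\delta_a$, and sum:
\[
\Im Y(z^\pm)=(1+t^2)\Im Y(q)\pm2t\eps\sum_a\delta_a^2Z_a(q).
\]
The first term vanishes by (\ref{real}).
\end{proof}

\begin{lemma}\label{lax}
Assume (\ref{real}). Let $L^\pm$ be the Lax matrices of $z^\pm$, and let $A(\lambda)=1+t^2+2it\eps\lambda\sigma_1$. Then
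\[
L^+(\lambda)A(\lambda)=A(\lambda)L^-(\lambda).
\]
Consequently $f_0,\dots,f_{2N-1}$ are integrals of $T$.
\end{lemma}

\begin{proof}
We have $z_a^+=U_az_a^-$ with the unitary matrix $U_a=(1+itB_a)(1-itB_a)^{-1}$. The product $(1-itB_a)(1-itB_a^{-1})$ is the non-zero scalar $1-t^2-2it\rho_a$. By (\ref{key}), $U_a$ is therefore a scalar multiple of $A(\delta_a)$.

Consider the rational matrix function $D=L^+A-AL^-$. Its only possible finite poles are simple ones at $\pm\delta_a$. The residue of $L$ at $\delta_a$ equals
\[
\frac{\delta_a}{2}\begin{pmatrix}Z_a&\bar X_a\\X_a&-Z_a\end{pmatrix}=\frac{\delta_a}{2}\,\big(2z_az_a^*-|z_a|^2\big).
\]
So the residues of $L^-$ and $L^+$ are conjugate by $U_a$, and $D$ is regular at $\delta_a$. For $L^\pm$ and for $A$, changing the sign of $\lambda$ amounts to conjugation by $\sigma_3$. Hence $D$ is regular at $-\delta_a$ as well.

As $\lambda\to\infty$,
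\[
L(\lambda)=\frac1\lambda\begin{pmatrix}0&\bar Y\\Y&0\end{pmatrix}+O(\lambda^{-2}),
\]
so $D(\lambda)$ tends to
\[
2it\eps\begin{pmatrix}\overline{Y(z^+)}-Y(z^-)&0\\0&Y(z^+)-\overline{Y(z^-)}\end{pmatrix}.
\]
This is zero by Lemma \ref{refl}, and therefore $D\equiv0$. Since $\det A\not\equiv0$, it follows that $\det L^+=\det L^-$.
\end{proof}

The next lemma is a standard property of the Gaudin magnet. We include the verification.

\begin{lemma}\label{inv}
The functions $f_0,\dots,f_{2N-1}$ Poisson commute and are independent on an open dense set.
\end{lemma}

\begin{proof}
The commutation relations of the Pauli matrices give $\{Z_a,X_a\}=-icX_a$ and $\{X_a,\bar X_a\}=-2icZ_a$ for a real constant $c$. Functions with different indices $a$ commute. Take distinct real $u,v$, write $\alpha,\beta,F$ for the values at $u$, and mark the values at $v$ by a prime. Partial fractions yield $\{\alpha,\alpha'\}=\{\beta,\beta'\}=0$ and
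\[
\{\alpha,\bar\alpha'\}=-2ic\,\frac{\beta'-\beta}{u-v},\qquad
\{\beta,\alpha'\}=-ic\,\frac{v\alpha'-u\alpha}{u-v}.
\]
With $\vartheta=2c\Im(\bar\alpha\alpha')/(u-v)$, this gives
\[
\{|\alpha|^2,|\alpha'|^2\}=2\vartheta(\beta'-\beta),\qquad
\{\beta,|\alpha'|^2\}=u\vartheta,\qquad
\{\beta',|\alpha|^2\}=v\vartheta .
\]
Hence
\[
\{F,F'\}=2uv\vartheta(\beta'-\beta)+2uv\vartheta\beta-2uv\vartheta\beta'=0 .
\]

For independence, write (\ref{ints}) as $u\,p\bar p+r^2$, where $p=\Pi\alpha$ and $r=\Pi\beta$. The correspondence $(X_a,Z_a)_a\mapsto(p,r)$ is a linear isomorphism onto the pairs consisting of a complex and a real polynomial of degree at most $N-1$. The Hopf map $z_a\mapsto(X_a,Z_a)$ is onto $\C\times\R$, and it is a submersion away from the origin.

Choose $z$ with $p=u^{N-1}$ and $r=1$. Then every $Z_a$ is non-zero, so every $z_a$ is non-zero. Real variations $\dot p,\dot r$ change $u\,p\bar p+r^2$ by $2u^N\dot p+2\dot r$, which is an arbitrary real polynomial of degree at most $2N-1$. Thus the $df_j$ are independent at $z$. Since the $f_j$ are polynomials, the $df_j$ are independent on an open dense set.
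\end{proof}

If $m$ is odd, we add the integral $|w|^2$. This proves part (a) of Theorem \ref{main}. Part (b) is contained in the following lemma.

\begin{lemma}\label{sym}
The Noether integrals are spanned by the constants, the functions $|z_a|^2$, the function $\sum_a|y_a|^2$ and, for odd $m$, the function $|w|^2$.
\end{lemma}

\begin{proof}
The flows of the listed functions preserve $M$. Conversely, a symmetry is linear, because $M$ is bounded and centrally symmetric.

Every convex body lies in a unique ellipsoid of minimal volume \cite{Jo}. For the regular cross-polytope this ellipsoid is the unit ball, by uniqueness and symmetry. By Lemma \ref{table}, $\Omega$ lies between this cross-polytope and the unit ball, so the unit ball is the minimal ellipsoid of $\Omega$ too. Hence every symmetry is orthogonal, and therefore unitary. By Lemma \ref{table} again, it preserves the cone $\{Y=0\}$.

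Let us find the Hermitian forms that vanish on this cone. Write $Y=2x^*\Delta y$, where $\Delta=\operatorname{diag}(\delta_a)$. The cone contains the subspaces $\{x=0\}$ and $\{y=0\}$, so such a form equals $2\Re(x^*Cy)$ for some matrix $C$. Replacing $y$ by $iy$, we see that $x^*Cy=0$ whenever $x^*\Delta y=0$. Thus $Cy$ is proportional to $\Delta y$ for every $y$, and $C$ is a multiple of $\Delta$. The forms in question are therefore the forms $\Re(\bar\eps Y)$, $\eps\in\C$. Denote their matrices by $S_\eps$.

An infinitesimal symmetry $\xi$ acts by the commutator on the plane $\{S_\eps\}$. It preserves the trace form, so it acts as an infinitesimal rotation. The flow of $\sum|y_a|^2$ rotates this plane non-trivially. Subtracting a multiple of its generator, we may assume that $\xi$ commutes with all $S_\eps$. Then $\xi$ commutes with $S_1^2$, whose eigenspaces are the planes of the $z_a$ and the line of $w$. On each of these planes $\xi$ commutes with $\sigma_1$ and $\sigma_2$, so it is scalar there. Thus $\xi$ is generated by a combination of the $|z_a|^2$ and $|w|^2$.
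\end{proof}

Theorem \ref{main} is proved. Note that the term $|\eps|^2$ in the definition of $\Omega$ may be replaced by any smooth function of $|\eps|^2$ that vanishes at the origin and has Hessian at least 2 with respect to $\eps$. The same arguments then give an infinite-dimensional family of smooth tables sharing the integrals (\ref{ints}).

\medskip

We turn to Theorems \ref{few} and \ref{none}. A \emph{Clifford system} in $\R^s$ is a collection of symmetric matrices $P_1,\dots,P_l$, $l\geq2$, that square to 1 and pairwise anticommute. For small non-zero reals $\kappa_1,\dots,\kappa_l$, the quartic hypersurface
\begin{equation}\label{quart}
|z|^4+\sum_{j=1}^l\kappa_j\,(P_jz\cdot z)^2=1
\end{equation}
is close to the unit sphere, hence closed and strictly convex. It is preserved by each $P_j$. Its normal at $q$ is $Bq$, where
\begin{equation}\label{norm}
B=\xi_0+\sum_j\xi_jP_j,\qquad \xi_0=|q|^2,\quad \xi_j=\kappa_j\,P_jq\cdot q .
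\end{equation}
We assume that $\sum\kappa_j^2<1$, so that $\xi_0^2>\sum_{j\geq1}\xi_j^2$ and $B$ is positive definite.

\begin{lemma}\label{cliff}
Suppose that the orthogonal maps preserving the hypersurface (\ref{quart}) act irreducibly on $\R^s$. Then every affine map $g$ preserving it is orthogonal. Moreover:
\begin{enumerate}
\item[(i)] if the $\kappa_j$ are equal and $s+4>4l$, then conjugation by $g$ preserves the span of the $P_j$;
\item[(ii)] if the $\kappa_j$ are linearly independent over $\mathbf Q$, then $gP_jg^{-1}=\pm P_j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The affine maps preserving (\ref{quart}) are linear and form a compact group, so they preserve an inner product. By irreducibility, this inner product is proportional to the standard one. Hence $g$ is orthogonal and preserves the form $\Psi=\sum\kappa_j(P_jz\cdot z)^2$.

For a symmetric matrix $S$, let $\mathcal T(S)$ be the matrix of the quadratic form $\frac14\sum S_{ab}\,\partial_a\partial_b\Psi$. The operator $\mathcal T$ commutes with conjugation by $g$, and differentiation gives
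\[
\mathcal T(S)=\sum_j\kappa_j\big(\tr(P_jS)\,P_j+2P_jSP_j\big).
\]
Since $\tr(P_iP_j)$ equals $s$ for $i=j$ and $0$ otherwise, $P_j$ is an eigenvector with the eigenvalue
\[
(s+2)\kappa_j-2\sum_{i\neq j}\kappa_i .
\]
The commuting involutions $S\mapsto P_jSP_j$ preserve the orthogonal complement of the span of the $P_j$. On this complement, the eigenvalues of $\mathcal T$ therefore have the form $2\sum\pm\kappa_i$.

In case (i) the span is a full eigenspace, because $s+4-2l>2l$. In case (ii) the eigenvalue of each $P_j$ is simple, and $gP_jg^{-1}$ is a multiple of $P_j$ whose square is 1.
\end{proof}

To prove Theorem \ref{few}, take Hermitian anticommuting involutions $P_1,\dots,P_{2k}$ of $\C^m$, $m=2^k$, that generate the algebra of all complex matrices \cite[Ch.~I]{L-M}. Let $M$ be the hypersurface (\ref{quart}) with equal $\kappa_j$. Consider the real Lie algebras
\[
\mathfrak g=\operatorname{span}\{i,\ P_jP_l\ (j<l)\},\qquad
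\mathfrak h=\mathfrak g+\operatorname{span}\{iP_j\}.
\]
They are isomorphic to $\R\oplus\mathfrak{so}(2k)$ and $\R\oplus\mathfrak{so}(2k+1)$, with the standard inclusion. Let $G\subset H\subset U(m)$ be the corresponding compact connected groups.

The group $G$ preserves $|z|^2$ and rotates the vector $(P_jz\cdot z)_j$, so it preserves $M$. Conversely, Lemma \ref{cliff}(i) applies, since the $P_j$ and $i$ together act irreducibly on $\R^{2m}$. An infinitesimal symmetry is thus skew-Hermitian and acts on the span of the $P_j$ as an element of $\mathfrak{so}(2k)$. After subtracting a combination of the $P_jP_l$, it commutes with all $P_j$, and so it is a multiple of $i$. Hence the symmetry algebra is $\mathfrak g$, of dimension $k(2k-1)+1$. The next lemma completes the proof of Theorem \ref{few}.

\begin{lemma}\label{super}
The dual billiard about this $M$ is integrable in the non-commutative sense.
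\end{lemma}

\begin{proof}
In (\ref{norm}), the matrix $P=\sum_{j\geq1}\xi_jP_j$ has a scalar square, so it has at most two eigenvalues. The unitary matrix in (\ref{cay}) is a function of $P$. Hence it equals $\exp(ia+ibP)$ for some real $a,b$, and so it belongs to $H$. Thus all $H$-invariant polynomials are integrals. So are the components of the momentum map of $G$.

We use a standard fact about compact groups: at a point of a principal orbit, the differentials of the invariant polynomials span the annihilator of the tangent space to the orbit. At such a point $z$ for $H$, the common kernel of the differentials of our integrals is
\[
W=\mathfrak hz\cap(\mathfrak gz)^\omega .
\]
The momentum map $\mu$ of $H$ sends $Hz$ onto a coadjoint orbit $\mathcal O$, and it pulls the symplectic form of $\mathcal O$ back to the restriction of $\omega$. Its differential sends $W$ into the skew-orthogonal complement of the $G$-orbit of $\mu(z)$ in $\mathcal O$.

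The $SO(2k)$-invariant polynomials on $\mathfrak{so}(2k+1)^*$ Poisson commute; this is the basis of the Gelfand--Tsetlin construction, see \cite{Gu-S}. At points of principal $G$-orbits in $\mathcal O$, their Hamiltonian vector fields span the complement just mentioned, which is therefore isotropic. Such points are dense in $\mathcal O$, so $W$ is isotropic for a dense set of points $z$. By continuity, it is isotropic on an open dense set.
\end{proof}

For Theorem \ref{none} we use matrices that anticommute with $J$. Let $n=16^k$ and $d=8k+1$. There is a Clifford system $E_1,\dots,E_d$ in $\R^n$ that generates the algebra of all real $n\times n$ matrices \cite{F-K-M,L-M}. On $\R^{2n}=\R^n\oplus\R^n$, with points $(x,y)$, set
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
P_j=\begin{pmatrix}E_j&0\\0&-E_j\end{pmatrix}\ \ (j\le d),\qquad
P_{d+1}=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The $P_j$ form a Clifford system, and each of them anticommutes with $J$.

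This system also generates the full matrix algebra. Indeed, $d$ is odd, so $E_1\cdots E_d$ commutes with every $E_j$ and equals $\pm1$. Hence the products $E_iE_j$ already generate all $n\times n$ matrices, and the products $P_iP_j$ with $i,j\le d$ generate all matrices $\operatorname{diag}(C,C)$. Together with $P_1$ and $P_{d+1}$, these generate everything.

Let $M\subset\R^{2n}$ and $M'\subset\R^n$ be the hypersurfaces (\ref{quart}) for the systems $(P_j)$ and $(E_j)$, with rationally independent coefficients $\kappa_j$. By Lemma \ref{cliff}(ii), an affine map preserving either of them is orthogonal and changes each generator at most by a sign. These signs determine the map up to $\pm1$. Thus both groups are finite.

The matrices $\Gamma_0=J$ and $\Gamma_j=JP_j$, $1\le j\le d+1$, pairwise anticommute, and $\Gamma_0^2=-1$, $\Gamma_j^2=1$. Therefore the $\Gamma_i$ and the $\Gamma_i\Gamma_j$, $i<j$, span a Lie algebra, the image of $\mathfrak{so}(2,d+1)$ in a spin representation. From now on, $\mathfrak h$ denotes this algebra and $H$ the corresponding connected matrix group. The algebra $\mathfrak h$ is semisimple, it is generated by the $\Gamma_i$, and its dimension is at most $\binom{d+3}{2}=\binom{8k+4}{2}$. It contains
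\begin{equation}\label{nil}
\begin{gathered}
\begin{pmatrix}0&1\\0&0\end{pmatrix}=\frac{P_{d+1}-J}{2},\qquad
\begin{pmatrix}0&0\\1&0\end{pmatrix}=\frac{P_{d+1}+J}{2},\\
\begin{pmatrix}0&0\\E_j&0\end{pmatrix}=\frac{JP_j-P_jP_{d+1}}{2},
\end{gathered}
\end{equation}
because $P_j=\Gamma_j\Gamma_0$ and $P_iP_j=\Gamma_i\Gamma_j$. The group $H$ does not preserve $M$. Nevertheless, it controls the dynamics of both billiards.

\begin{lemma}\label{orbit}
Every orbit of the dual billiard about $M$ lies in one $H$-orbit. The same holds for every trajectory $(x(t),y(t))$ of the usual billiard inside $M'$, where $x$ is the position and $y$ the velocity.
\end{lemma}

\begin{proof}
For the dual billiard, (\ref{norm}) gives $\Gamma:=JB=\sum_{j\geq0}\xi_j\Gamma_j\in\mathfrak h$. We have $\Gamma^2=-\rho^2$, where $\rho^2=\xi_0^2-\sum_{j\geq1}\xi_j^2>0$. If $\tan\theta=t\rho$ with $0<\theta<\pi/2$, then
\[
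1\pm t\Gamma=\sqrt{1+t^2\rho^2}\,\exp(\pm\theta\Gamma/\rho).
\]
By (\ref{cay}), $z^+=\exp(2\theta\Gamma/\rho)\,z^-$.

For the usual billiard, the free motion is $(x,y)\mapsto(x+ty,y)$. A reflection changes the velocity by a multiple of the normal. By (\ref{norm}), it has the form
\[
(x,y)\mapsto\Big(x,\ y-\tau\big(\xi_0+\textstyle\sum_j\xi_jE_j\big)x\Big)
\]
with a real $\tau$. Both maps are exponentials of linear combinations of the matrices (\ref{nil}).
\end{proof}

It remains to produce $H$-invariant polynomials. Put $E_0=1$ and
\[
a_j=E_jx\cdot x,\qquad b_j=E_jx\cdot y,\qquad c_j=E_jy\cdot y,\qquad m_{ij}=E_iE_jx\cdot y .
\]

\begin{lemma}\label{quartic}
The polynomial
\begin{equation}\label{cas}
f(x,y)=\sum_{j=0}^d(a_jc_j-b_j^2)+\sum_{1\le i<j\le d}m_{ij}^2
\end{equation}
is $H$-invariant. It is non-constant on the set of pairs $(x,y)$ with $|y|=1$ and $x$ inside $M'$.
\end{lemma}

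\begin{proof}
Each summand is invariant under the action of $SL(2,\R)$ on the pair $(x,y)$. Indeed, $a_jc_j-b_j^2$ is a Gram determinant, and $m_{ij}$ is a skew-symmetric bilinear form.

Now differentiate along the vector field $\dot x=0$, $\dot y=E_1x$. All $a_j$ are constant, and
\[
\dot b_0=a_1,\qquad \dot c_0=2b_1,\qquad \dot b_1=a_0,\qquad \dot c_1=2b_0 .
\]
So the contributions of the terms $j=0$ and $j=1$ of the first sum cancel. For distinct $i,j\geq2$,
\[
\dot b_j=0,\qquad \dot c_j=-2m_{1j},\qquad \dot m_{1j}=a_j,\qquad \dot m_{ij}=0,
\]
since $E_1E_j$ and $E_1E_iE_j$ are skew-symmetric. Hence the contributions of $a_jc_j-b_j^2$ and $m_{1j}^2$ cancel too, and $\dot f=0$. The same computation works for every $E_j$ in place of $E_1$.

Thus $f$ is annihilated by $\mathfrak{sl}(2,\R)$, which contains $\Gamma_0$ and $\Gamma_{d+1}$. It is also annihilated by the last matrix in (\ref{nil}) and by its conjugate under $J$. The difference of these two matrices is $\Gamma_j$. Since the $\Gamma_i$ generate $\mathfrak h$, the polynomial $f$ is $H$-invariant.

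Finally, $f(0,y)=0$. Let $x,y$ be non-zero orthogonal vectors fixed by $E_1$. For $j\geq2$ the matrix $E_j$ interchanges the two eigenspaces of $E_1$, so $a_j=b_j=c_j=0$. Therefore $f(x,y)\geq2|x|^2|y|^2>0$.
\end{proof}

Lemmas \ref{orbit} and \ref{quartic} prove parts (a) and (b) of Theorem \ref{none}.

For part (c) we use a consequence of Rosenlicht's theorem \cite[\S2.3 and Theorem 3.3]{P-V}: if a connected complex semisimple group acts linearly on a vector space, then the transcendence degree of its algebra of polynomial invariants equals the codimension of a generic orbit. Apply this to the complexification of $H$ and take real and imaginary parts. We obtain at least $2n-\binom{8k+4}{2}$ algebraically independent real $H$-invariant polynomials on $\R^{2n}$. Their differentials are independent on an open dense set, and by Lemma \ref{orbit} they are integrals of both billiards.

For the usual billiard, we must still check that they remain independent on the space of oriented lines. Since $H$ contains $SL(2,\R)$, each of these polynomials is invariant under $(x,y)\mapsto(x+ty,y)$ and under $(x,y)\mapsto(\tau x,y/\tau)$, $\tau>0$. On the set $y\neq0$, it is therefore the pullback of the corresponding function of a line under the submersion that takes $(x,y)$ to the line through $|y|x$ with direction $y/|y|$. So these functions of a line are independent as well. This completes the proof of Theorem \ref{none}.

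\end{document}
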